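\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\EE{\mathbb E}
\def\tO{\widetilde O}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On enumerating $(2+2)$-free posets\\[1mm] by the ranks of their elements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Yan and Levande proved a formula, conjectured by Kitaev and Remmel, that counts unlabeled $(2+2)$-free posets by size and number of minimal elements. We extend it from the minimal elements to all ranks. Our generating function records the height, the number of levels, and the rank of every element both from below and from above. We also prove a Gaussian local limit theorem for the height of a uniformly random $(2+2)$-free poset on $n$ elements, centered at $\sqrt{12n/\pi}$, and we find the limiting joint distribution of the two ranks.

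\section{Introduction}

A finite poset is called $(2+2)$-free if no four of its elements induce the disjoint union of two $2$-element chains. This happens exactly when the strict down-sets of its elements are linearly ordered by inclusion. The number of distinct strict down-sets of such a poset $P$ is its number of {\em levels}, denoted by $\lev(P)$. From now on, a poset is always an unlabeled $(2+2)$-free poset.

Write $p_n$ for the number of posets on $n$ elements. Bousquet-M\'elou et al. \cite{BCDK} proved that
$$
\sum_{n\geq0}p_nt^n=\sum_{m\geq0}\prod_{i=1}^m(1-(1-t)^i).
$$
This series had been studied by Zagier \cite{Zag}, who showed that, for a constant $\kappa>0$,
\begin{equation}\label{zagier}
p_n\sim \kappa\, n!\,\sqrt n\,(6/\pi^2)^n .
\end{equation}
For the number $p_{n,k}$ of posets with $n$ elements, $k$ of them minimal, Kitaev and Remmel \cite{KR} conjectured the refinement
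\begin{equation}\label{yan}
\sum_{n,k\geq0}p_{n,k}z^kt^n=\sum_{m\geq0}\prod_{i=1}^m\bigl(1-(1-t)^{i-1}(1-zt)\bigr).
\end{equation}
It was proved independently by Yan \cite{Yan} and Levande \cite{Lev}.

Formula (\ref{yan}) has been extended in several ways. Jel\'\i nek \cite{Jel} counted posets simultaneously by size and by the numbers of levels and of minimal, maximal and isolated elements. Andrews and Jel\'\i nek \cite{AJ} found another form of (\ref{yan}), from which Hwang and Jin \cite{HJ} derived limit laws. Fu et al. \cite{Fu} and Jin and Schlosser \cite{JS} added Eulerian and Stirling statistics of ascent sequences. Recently, Claesson \cite{Cla} lifted the case $z=1$ to an identity of species.

The minimal elements are only the first layer of a poset. Removing them exposes a second layer, and so on, and the number of layers is the {\em height} $h(P)$. Khamis \cite{Kha} gave a recursion for the number of posets of given size and height. To our knowledge, no explicit formula has been available for the height or for the sizes of the successive layers. We give such a formula, and it treats the layers from below and from above together.

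The {\em rank} of an element $v$ is the largest size of a chain with top element $v$. Its {\em upper rank} is $h(P)+1$ minus the largest size of a chain with bottom element $v$. We say that $v$ has {\em type} $(i,j)$ if it has rank $i$ and upper rank $j$, so that $1\leq i\leq j\leq h(P)$. Let $N_{i,j}(P)$ be the number of elements of type $(i,j)$. An element is minimal if $i=1$, maximal if $j=h(P)$, and lies on a longest chain if $i=j$. Thus $\lev(P)$ and the numbers $N_{i,j}(P)$ determine all the statistics in Jel\'\i nek's formula. Put
$$
\psi(Q)=\frac{s(1-Q)}{Q+s(1-Q)},
$$
which is $1-Q$ when $s=1$. Empty products and $0^0$ are equal to $1$.

\begin{theorem}\label{main}
For every $h\geq1$, we have
\begin{equation}\label{master}
\sum_{h(P)=h}s^{\lev(P)}\prod_{1\leq i\leq j\leq h}x_{i,j}^{N_{i,j}(P)}
=\sum_{a,b}\ \prod_{j=1}^h\psi_j(0)^{b_j}\bigl(\Phi_j(a_j)-\Phi_j(a_j-1)\bigr).
\end{equation}
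Here $a_1=1$ and $b_1=0$, the sum is over all integers $a_2,\ldots,a_{h+1}\geq1$ and $b_2,\ldots,b_h\geq0$, and
$$
\psi_j(c)=\psi\Bigl((1-x_{j,j})^c\prod_{i<j}(1-x_{i,j})^{a_i+b_i}\Bigr),\qquad
\Phi_j(c)=\bigl(\psi_j(c)-\psi_j(0)\bigr)\psi_j(c)^{a_{j+1}-1}.
$$
\end{theorem}

The formula is shorter when only one family of layers is recorded.

\begin{corollary}\label{onesided}
Let $y_j$ mark the minimal elements of upper rank $j$, let $z_j$ mark the other elements of upper rank $j$, and let $s$ mark the levels. Then the generating function of the posets of height $h$ is
\begin{equation}\label{upper}
\sum_{1=l_1<\cdots<l_{h+1}}\ \prod_{j=1}^h\bigl(\phi_j(l_j)^{l_{j+1}-l_j}-\phi_j(l_j-1)^{l_{j+1}-l_j}\bigr),
\end{equation}
where $\phi_j(0)=0$ and $\phi_j(l)=\psi((1-y_j)(1-z_j)^{l-1})$ for $l\geq1$. In particular, if instead $z_i$ marks all elements of rank $i$, then the generating function of the posets of height $h$ is
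\begin{equation}\label{ranks}
\sum_{1=c_h<\cdots<c_1<c_0}\ \prod_{i=1}^h
\Bigl(\bigl(1-(1-z_i)^{c_i}\bigr)^{c_{i-1}-c_i}-\bigl(1-(1-z_i)^{c_i-1}\bigr)^{c_{i-1}-c_i}\Bigr).
\end{equation}
\end{corollary}

For $s=1$, $y_j=zt$ and $z_j=t$, the sum of (\ref{upper}) over $h$ telescopes to (\ref{yan}). Our second theorem describes the height and the numbers $N_{i,j}$ in a typical poset.

\begin{theorem}\label{limit}
Let $P_n$ be chosen uniformly among the posets on $n$ elements. Put $H_n=h(P_n)$, $\mu_n=\sqrt{12n/\pi}$ and $\sigma^2=4/\pi-1$.

\noindent {\rm (1)} We have $\EE H_n=\mu_n+O(n^\varepsilon)$ for every $\varepsilon>0$, and $\Var H_n\sim\sigma^2\mu_n$. Uniformly in $h$,
\begin{equation}\label{llt}
\PP(H_n=h)=\frac1{\sigma\sqrt{2\pi\mu_n}}\left(\exp\Bigl(-\frac{(h-\mu_n)^2}{2\sigma^2\mu_n}\Bigr)+o(1)\right).
\end{equation}
{\rm (2)} The measure that puts mass $N_{i,j}(P_n)/n$ at $(i/H_n,j/H_n)$ converges weakly, in probability, to the probability measure with density
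$$
6\tan\frac{\pi x}2\,\cot\frac{\pi y}2,\qquad 0<x<y<1.
$$
In particular, for $0\leq x\leq1$ the proportion of elements of rank greater than $xH_n$ tends in probability to $\frac6{\pi^2}\mathrm{Li}_2(\cos^2\frac{\pi x}2)$, where $\mathrm{Li}_2(w)=\sum_{m\geq1}w^m/m^2$.
\end{theorem}

A different model, that of $n$ intervals with independent uniform endpoints, has been studied before. There the height is asymptotic to $2\sqrt{n/\pi}$ by Justicz, Scheinerman and Winkler \cite{JSW}, and it is asymptotically normal by Boucheron and Fernandez de la Vega \cite{BF}. We share with these papers the use of the greedy chain. For uniform posets, the independence that this method needs is not given and has to be constructed.

We work with multisets of integer intervals $[i,j]$, $1\leq i\leq j$. Such a multiset is a poset under the order in which $[i,j]<[i',j']$ means $j<i'$. It can be written as the upper triangular matrix whose $(i,j)$ entry is the multiplicity of $[i,j]$. By a theorem of Fishburn \cite{Fis} (see also \cite{DJK}), this gives a bijection between the posets with $m$ levels and the $m\times m$ upper triangular matrices of non-negative integers with no zero row and no zero column.

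\begin{example}
The intervals $[1,1]$, $[1,2]$, $[2,3]$, $[3,4]$, $[4,4]$ form a poset with four levels and height $3$. Its matrix $A$ and its matrix of types $N$ are
$$
A=\begin{bmatrix}1&1&0&0\\0&0&1&0\\0&0&0&1\\0&0&0&1\end{bmatrix},\qquad
N=\begin{bmatrix}1&1&0\\0&1&1\\0&0&1\end{bmatrix}.
$$
\end{example}

In Section 2, we prove two sieve identities that hold for each poset separately. In Section 3, we deduce Theorem \ref{main} and Corollary \ref{onesided} from the first one. In Section 4, we turn the second one into a formula without signs, and in Section 5 we use it to prove Theorem \ref{limit}.

\section{A poset preserving sieve}

Attach a commuting variable $Y_I=Y_{i,j}$ to each interval $I=[i,j]$. A monomial is then a multiset of intervals. Let $\Pos$ be the linear map that sends a monomial to its poset; it takes values in the formal sums of posets. Given $k\geq0$, write $\bar j=2k+2-j$.

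\begin{theorem}\label{sieve}
We have
\begin{align}
\sum_Ps^{\lev(P)}P&=\Pos\sum_{m\geq0}\prod_{j=1}^m\psi\Bigl(\prod_{i\leq j}(1-Y_{i,j})\Bigr),\label{one}\\
\sum_PP&=\Pos\sum_{k\geq0}
\frac{\prod_{j=1}^k\bigl(1-\prod_{i\leq j}(1-Y_{i,j})\bigr)\bigl(1-\prod_{i\leq j}(1-Y_{\bar j,\bar i})\bigr)}
{\prod_{i,j=1}^{k+1}(1-Y_{i,\bar j})}.\label{two}
\end{align}
\end{theorem}

The idea behind (\ref{one}) is known. For $s=1$ the identity can be read off from the involution and the bijection of Yan \cite{Yan}, since neither changes the poset of a matrix. Closely related sieves appear in \cite{Cla,CH,ES}, and Eriksen and Sj\"ostrand \cite{ES} also use noncommutative series. The following proof gives both identities.

\pf Let $w$ be a word in the letters $L$ and $R$. An {\em arc} of $w$ joins an occurrence of $L$ to a later occurrence of $R$. A finite multiset of arcs is a poset, one arc being less than another if it ends before the other begins. Let $\langle w\rangle$ be the sum of the posets of all these multisets, and extend $\langle\cdot\rangle$ linearly.

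Put $L_+=L-1$ and $R_+=R-1$. Deleting a letter has the same effect as forbidding all arcs at that letter. By inclusion-exclusion, a word in $L_+$ and $R_+$ therefore gives the sum over the multisets of arcs that use every letter. A word of length $d$ then involves only posets with at least $d/2$ elements. Hence $\langle\cdot\rangle$ extends to formal power series in the noncommuting variables $L_+$ and $R_+$. No arc can use an initial $R$ or a final $L$, so
\begin{equation}\label{ends}
\langle R_+F\rangle=\langle FL_+\rangle=0
\end{equation}
for every series $F$. Fishburn's bijection says that $\sum_Ps^{\lev(P)}P=\langle(1-sL_+R_+)^{-1}\rangle$.

Let $A=L\cdot sR_+(1+sR_+)^{-1}=L\,\psi(R^{-1})$. Then $1-sL_+R_+=(1-A)(1+sR_+)$, and (\ref{ends}) gives
\begin{equation}\label{wordone}
\sum_Ps^{\lev(P)}P=\sum_{m\geq0}\langle A^m\rangle.
\end{equation}
Now let $s=1$, so that $A=L(1-R^{-1})$, and put $B=(1-L^{-1})R$. We have $1-L_+R_+=(1-A)R=L(1-B)$. So the series $W=R(1-L_+R_+)^{-1}L$ satisfies $(1-A)W=L$ and $W(1-B)=R$. It follows that
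$$
W-AWB=(1-A)W+AW(1-B)=L+AR=LR.
$$
Iterating this relation and using (\ref{ends}), we get
\begin{equation}\label{wordtwo}
\sum_PP=\langle W\rangle=\sum_{k\geq0}\langle A^kLRB^k\rangle.
\end{equation}

It remains to pass from arcs to intervals. In a word $L^{\lambda_1}R^{\rho_1}\cdots L^{\lambda_m}R^{\rho_m}$, send each arc from $L^{\lambda_i}$ to $R^{\rho_j}$ to the interval $[i,j]$. This does not change the poset, so
$$
\langle L^{\lambda_1}R^{\rho_1}\cdots L^{\lambda_m}R^{\rho_m}\rangle=\Pos\prod_{i\leq j\leq m}(1-Y_{i,j})^{-\lambda_i\rho_j}.
$$
In (\ref{wordone}) all $\lambda_i$ equal $1$. By linearity, we may replace the $R$ in the $j$-th factor $A$ by $\prod_{i\leq j}(1-Y_{i,j})^{-1}$, which yields (\ref{one}). In (\ref{wordtwo}) we have $m=2k+1$, with $\lambda_i=1$ for $i\leq k+1$ and $\rho_j=1$ for $j\geq k+1$. We make the same replacement in the factors $A$ and its mirror image in the factors $B$. Each interval $I$ containing $k+1$ contributes $(1-Y_I)^{-1}$, and (\ref{two}) follows. \qed

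\begin{example}
In every monomial of {\rm (\ref{two})}, the minimal elements are the intervals that begin at $1$. Hence the series {\rm (\ref{yan})} equals
$$
\sum_{k\geq0}\frac{\prod_{j=1}^k\bigl(1-(1-zt)(1-t)^{j-1}\bigr)\bigl(1-(1-t)^j\bigr)}{(1-zt)^{k+1}(1-t)^{k(k+1)}}.
$$
This is one of the identities that Andrews and Jel\'\i nek \cite{AJ} derived from the Rogers--Fine identity and for which they asked for a combinatorial proof.
\end{example}

\section{Proof of Theorem \ref{main}}

The main point is that the boundaries of the layers from below interlace with those of the layers from above.

\begin{lemma}\label{interlace}
For every non-empty multiset of subintervals of $[1,m]$, there are a unique $h\geq1$ and a unique sequence of integers
$$
0=r_0<l_1\leq r_1<l_2\leq r_2<\cdots<l_h\leq r_h<l_{h+1}=m+1
$$
with the following properties.
\begin{itemize}
\item[{\rm (a)}] For each member $[l,r]$ there is a pair $(i,j)$ with $1\leq i\leq j\leq h$ such that
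$$r_{i-1}<l\leq\min(r_i,l_j)\quad\mbox{and}\quad\max(r_i,l_j)\leq r<l_{j+1}.$$
\item[{\rm (b)}] For each $j$, some member with pair $(j,j)$ ends at $r_j$, and some member with pair $(j,j)$ begins at $l_j$.
\end{itemize}
Moreover, $h$ is the height, and the pair in {\rm (a)} is the type of $[l,r]$.
\end{lemma}

\pf Let $h$ be the height. Let $r_i$ be the least right endpoint of the top of an $i$-element chain, and let $l_j$ be the greatest left endpoint of the bottom of an $(h+1-j)$-element chain. If $r_i<l_i$, two such chains would combine into a chain with $h+1$ elements. Hence $l_i\leq r_i$. Cutting an $h$-element chain after its $i$-th element shows that $r_i<l_{i+1}$.

The rank of a member $[l,r]$ exceeds $i$ exactly when $r_i<l$. Dually, its upper rank is less than $j$ exactly when $r<l_j$. So a member of type $(i,j)$ has $r_{i-1}<l\leq r_i$ and $l_j\leq r<l_{j+1}$. It also has $r\geq r_i$ and $l\leq l_j$ by the definitions of $r_i$ and $l_j$. This proves (a). A member that attains the minimum defining $r_j$ has rank at least $j$. Its upper rank is $j$, since $l_j\leq r_j<l_{j+1}$. Hence its type is $(j,j)$. The dual argument completes (b).

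Conversely, (a) and (b) imply that $r_i$ is the least right endpoint of a member with $l>r_{i-1}$, and that no member has $l>r_h$. This determines $h$ and all $r_i$. The numbers $l_j$ are determined dually. \qed

\noindent{\it Proof of Theorem \ref{main}.} We group the monomials in the $m$-th term of (\ref{one}), $m\geq1$, according to the sequence in Lemma \ref{interlace}. Since $\psi(1)=0$, each monomial contains $Y_{1,1}$, and so $l_1=r_1=1$. Put $a_j=l_j-r_{j-1}$ and $b_j=r_j-l_j$. As $m$ and the sequence vary with $h$ fixed, the pair $(a,b)$ runs over the range in (\ref{master}).

Fix $(a,b)$. To impose (a), we set $Y_{l,r}=0$ for each interval that violates it. Every other $Y_{l,r}$ is replaced by $x_{i,j}$, where $(i,j)$ is its pair. The product in (\ref{one}) has one factor for each right endpoint $r$. Consider the factors with $l_j\leq r<l_{j+1}$. There are two cases.

(1) If $l_j\leq r<r_j$, the allowed left endpoints are $1,\ldots,r_{j-1}$. For each $i<j$, exactly $a_i+b_i$ of them have weight $x_{i,j}$. So each of these $b_j$ factors becomes $\psi_j(0)$.

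(2) If $r_j\leq r<l_{j+1}$, the $a_j$ left endpoints $r_{j-1}+1,\ldots,l_j$ are allowed as well, with weight $x_{j,j}$. So each of these $a_{j+1}$ factors becomes $\psi_j(a_j)$.

Condition (b) for the index $j$ involves only the factors in Case (2). Its first part requires the factor with $r=r_j$ to use one of the $a_j$ extra endpoints. That factor becomes $\psi_j(a_j)-\psi_j(0)$, and the product in Case (2) becomes $\Phi_j(a_j)$. The monomials that violate the second part are those that avoid the left endpoint $l_j$ in these factors, and they contribute $\Phi_j(a_j-1)$. Subtracting, and then multiplying over $j$, gives the summand of (\ref{master}). By Lemma \ref{interlace}, every remaining monomial has received the weight $\prod x_{i,j}^{N_{i,j}}$ of its poset. The theorem now follows from (\ref{one}). \qed

\begin{example}
Let $h=2$ and $s=1$. The factor with $j=1$ is $x_{1,1}^{a_2}$. The factor with $j=2$, summed over $b_2$ and $a_3$, is $x_{2,2}(1-x_{1,2})^{-1}(1-x_{2,2})^{-a_2}$. So the posets of height $2$ have the generating function
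$$
\frac{x_{1,1}x_{2,2}}{(1-x_{1,2})(1-x_{1,1}-x_{2,2})}.
$$
\end{example}

\noindent{\it Proof of Corollary \ref{onesided}.} Put $x_{1,j}=y_j$, and $x_{i,j}=z_j$ for $i\geq2$. In the notation of the preceding proof, $\psi_j(c)=\phi_j(r_{j-1}+c)$ for $0\leq c\leq a_j$. Fix $l_1,\ldots,l_{h+1}$. The $j$-th factor of (\ref{master}) then depends only on $r_{j-1}$ and $r_j$. With $d=l_{j+1}-l_j$, we have
$$
\sum_{b=0}^{d-1}\psi_j(0)^b\bigl(\psi_j(c)-\psi_j(0)\bigr)\psi_j(c)^{d-1-b}=\psi_j(c)^d-\psi_j(0)^d,
$$
where for $j=1$ only the term $b=0$ is non-zero. So the sum of the $j$-th factor over $r_j$ is $\phi_j(l_j)^d-\phi_j(l_j-1)^d$, which no longer depends on $r_{j-1}$. Summing over $r_h,r_{h-1},\ldots,r_1$ in this order gives (\ref{upper}). Passing to the dual poset turns upper rank $j$ into rank $h+1-j$, and so the case $s=1$, $y_j=z_j$ gives (\ref{ranks}). \qed

To recover (\ref{yan}), let all $\phi_j$ be the same function $\phi$. Let $F_m$ be the sum over all $h$ of the terms of (\ref{upper}) with $l_{h+1}=m+1$, and let $F_0=1$. Then
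$$
F_m=\sum_{l=1}^mF_{l-1}\bigl(\phi(l)^{m+1-l}-\phi(l-1)^{m+1-l}\bigr).
$$
By induction on $m$, this sum telescopes to $\phi(1)\cdots\phi(m)$. The choice $\phi(l)=1-(1-zt)(1-t)^{l-1}$ for $l\geq1$ gives (\ref{yan}).

\section{A formula without signs}

In this section, we remove the cancellation from (\ref{two}). Let $e$ and $e'$ be integer sequences of length $k$ with $1\leq e_j,e'_j\leq j$. Put $\alpha=k+1-\max e$ and $\alpha'=k+1-\max e'$, where the maximum of the empty sequence is $0$. An interval $[i,\bar j]$ with $i,j\leq k+1$ is called {\em central} if $i>\max e$ and $j>\max e'$, and {\em positive} otherwise. There are $\alpha\alpha'$ central intervals. For $j\leq k$, the intervals $[i,j]$ with $i<e_j$ and $[\bar j,\bar i]$ with $i<e'_j$ are called {\em negative}.

A {\em skeleton of order} $k$ is a triple $S=(e,e',C)$, where $C$ is a finite multiset of central intervals. We regard it as the multiset consisting of $C$ and the intervals $[e_j,j]$ and $[\bar j,\overline{e'_j}]$ for $j\leq k$. It has size $|S|=2k+|C|$ and a height $h(S)$. The number of positive intervals minus the number of negative ones is
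$$
M(S)=M^*-\alpha\alpha',\qquad\mbox{where}\quad M^*=(k+1)^2-\sum_{j=1}^k(e_j-1)-\sum_{j=1}^k(e'_j-1).
$$
Let $h_-(c)$ and $h_+(c)$ be the heights of the members of $S$ that lie in $[1,c]$ and in $[c+1,2k+1]$, respectively. At most one member of a chain contains both $c$ and $c+1$, so
\begin{equation}\label{cut}
h(S)-1\leq h_-(c)+h_+(c)\leq h(S).
\end{equation}

\begin{lemma}\label{skeleton}
We have $M(S)\geq2k$. If any multiset of positive and negative intervals is added to $S$, then the resulting poset has height $h(S)$, and each of its members $[l,r]$ has type $(1+h_-(l-1),\,h(S)-h_+(r))$.
\end{lemma}

\pf Since $e_j\leq\min(j,\max e)$, we have $\sum_j(e_j-1)\leq\binom k2-\binom\alpha2$, and similarly for $e'$. Hence
$$
M(S)\geq3k+1+\frac{(\alpha-\alpha')^2-(\alpha+\alpha')}2\geq2k.
$$
Each positive or negative interval contains a member of $S$. Replacing the members of a chain by subintervals leaves a chain. So the longest chain inside any given range can be chosen in $S$, which proves the remaining claims. \qed

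\begin{theorem}\label{signfree}
The number of posets with $n$ elements and height $h$ is the sum, over all skeletons $S$ of height $h$, of the non-negative integers
$$
\omega_n(S)=[t^{n-|S|}](1-t)^{-M(S)}.
$$
\end{theorem}

\pf We have $1-\prod_{i\leq j}(1-Y_{i,j})=\sum_{c\leq j}Y_{c,j}\prod_{i<c}(1-Y_{i,j})$. Applying this to every factor in the numerator of (\ref{two}), and expanding the central factors of the denominator, we get
\begin{equation}\label{expand}
\sum_PP=\Pos\sum_S\ \prod_{I\in S}Y_I\prod_{I\ \mathrm{negative}}(1-Y_I)\prod_{I\ \mathrm{positive}}(1-Y_I)^{-1}.
\end{equation}
By Lemma \ref{skeleton}, all monomials in the term of $S$ have height $h(S)$. Now set every $Y_I$ equal to $t$. \qed

\begin{example}
Let $n=4$. The skeletons of order $0$ contribute $1$, at height $1$. Those of order $1$ have $M(S)=3$. For $|C|=0,1,2$ they contribute $6,3,1$, at heights $2,3,3$. Four skeletons of order $2$ contribute $1$ each, at heights $2,3,3,4$. So there are $1,7,6,1$ posets of heights $1,2,3,4$.
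\end{example}

\section{Proof of Theorem \ref{limit}}

By Theorem \ref{signfree}, $\QQ(S)=\omega_n(S)/p_n$ is a probability measure on skeletons, and $H_n$ has the law of $h(S)$ under $\QQ$. We compare $\QQ$ with measures under which the entries of $e$ and $e'$ are independent. A quantity is {\em negligible} if it is $O(n^{-A})$ for every $A$, and an event is negligible if its probability is. The symbol $\tO$ hides a fixed power of $\log n$. The skeletons of order $0$ have total mass $1/p_n$, which is negligible.

For $1\leq k\leq n/2$, put
$$
\tau=\frac{\log2}k,\qquad q=e^{-\tau},\qquad u=1-q,\qquad g_m(M)=\binom{M+m-1}mu^mq^M,
$$
with $g_m=0$ for $m<0$. The choice $q^k=1/2$ corresponds to the saddle point in \cite{HJ}. Under the measure $\PP_k$ on skeletons of order $k$, let all $e_j$ and $e'_j$ be independent, each taking the value $i\leq j$ with probability $uq^{i-1}/(1-q^j)$. Given $e$ and $e'$, let the central intervals have independent multiplicities, equal to $m$ with probability $qu^m$. The definitions give
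\begin{equation}\label{density}
\QQ(S)=w_k\,\PP_k(S)\,g_{n-|S|}(M(S)),\qquad\mbox{where}\quad
w_k=\frac{q^{-k-1}}{p_nu^n}\prod_{j=1}^k(e^{\tau j}-1)^2 .
\end{equation}
Summing over $C$, we obtain
\begin{equation}\label{marginal}
\QQ(e,e')=w_k\,\PP_k(e,e')\,g_{n-2k}(M^*).
\end{equation}
Let $k_0=6n\log2/\pi^2$, and call $k$ {\em typical} if $|k-k_0|\leq\sqrt n\log n$. Since $2k_0<0.85\,n$, a typical $k$ has $n-2k\geq n/10$ for large $n$.

\begin{lemma}\label{weights}
We have $\sum_kw_k=O(\sqrt n)$, and the sum over the non-typical $k$ is negligible. Moreover, for $m\geq2$ and $M\geq1$,
\begin{equation}\label{lip}
|g_m(M+1)-g_m(M)|\leq\frac{\pi u}{4(m-1)}.
\end{equation}
\end{lemma}

\pf The function $F(x)=\log(e^{\tau x}-1)$ is concave, with $F(k)=0$ and $\int_0^kF=-\pi^2/(12\tau)$. By the trapezoid rule,
$$
\sum_{j=1}^kF(j)\leq\frac{F(1)}2+\int_1^kF=-\frac{\pi^2}{12\tau}-\frac{\log\tau}2+O(1).
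$$
Put $\beta=k/k_0<2$, so that $\tau=\pi^2/(6n\beta)$. Using $u\geq\tau e^{-\tau/2}$, (\ref{zagier}) and Stirling's formula, we get
$$
w_k=O\bigl(e^{n\tau/2}(\beta e^{1-\beta})^n\bigr).
$$
For $\beta\leq1/10$ this is $O((e\sqrt2/10)^n)$. For $\beta>1/10$ it is $O(e^{-\delta n(\beta-1)^2})$ with an absolute constant $\delta>0$. The first two claims follow.

For fixed $m$, we have $\sum_{M\geq1}g_m(M)z^{M-1}=\frac qu\bigl(\frac u{1-qz}\bigr)^{m+1}$. Also $|1-qe^{\mathrm i\theta}|^2\geq u^2+4q\theta^2/\pi^2$ for $|\theta|\leq\pi$. By Fourier inversion, the left-hand side of (\ref{lip}) is at most
$$
\frac q{\pi u}\int_0^\infty\theta\Bigl(1+\frac{4q\theta^2}{\pi^2u^2}\Bigr)^{-(m+1)/2}d\theta=\frac{\pi u}{4(m-1)}.
$$
This completes the proof. \qed

From now on $k$ is typical, and all estimates are uniform in $k$. Since $g_m(M)\leq1$, an event that is negligible under the measures $\PP_k$ is also negligible under $\QQ$. Put
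$$
\mu=\sqrt{\frac\pi{2\tau}},\qquad\lambda(x)=\frac\tau{e^{\tau x}-1},\qquad
f(x)=\int_0^x\sqrt{\frac{2\lambda(z)}\pi}\,dz=\frac{4\mu}\pi\arccos q^{x/2}.
$$
Then $f(k)=\mu=\mu_n/2+O(\log n)$. For $0\leq c\leq k$, let $\nu(c)=h_-(c)$, the height of $\{[e_j,j]:j\leq c\}$. Define $\nu'(c)$ in the same way from $e'$.

\begin{lemma}\label{greedy}
Under $\PP_k$, outside a negligible event, we have $\alpha,\alpha'\leq n^{2/3}$, $|C|\leq\sqrt n$, and
$$
\nu(c)=f(c)+\tO(n^{1/4})\qquad(0\leq c\leq k).
$$
The variable $\nu(k)$ is asymptotically normal, with mean $\mu+\tO(1)$ and variance $(1+o(1))\sigma^2\mu$. The same holds for $\nu'$.
\end{lemma}

\pf Extend the independent sequence $e_j$ to all $j\geq1$, with the same formula for its law. Define the {\em greedy points} by $c_1=1$ and $c_{i+1}=\min\{j:e_j>c_i\}$. Then $c_i$ is the least right endpoint of the top of an $i$-element chain, so $\nu(c)=\#\{i:c_i\leq c\}$. The greedy points form a Markov chain. Given $c_i=c$, the step $D=c_{i+1}-c_i$ exceeds $d$ with probability
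$$
\prod_{j=1}^d\frac{1-q^c}{1-q^{c+j}}=e^{-\Lambda_c(d)},\qquad\mbox{where}\quad\Lambda_c(d)=\sum_{j=1}^d\int_c^{c+j}\lambda(x)\,dx.
$$
So we may take $D=\min\{d\geq1:\Lambda_c(d)\geq\eta_i\}$, where the $\eta_i$ are independent exponential variables of mean $1$. The variables $\rho_i=2\sqrt{\eta_i/\pi}$ have mean $1$, variance $\sigma^2$ and Gaussian tails. Put $T_i=\rho_1+\cdots+\rho_i$.

Let $1\leq c\leq k$. Then $1/(2c)\leq\lambda(c)\leq1/c$. For $x\geq c$ we have $0<-\lambda'(x)/\lambda(x)=\tau+\lambda(x)\leq2/c$. Hence $\lambda(c)e^{-2z/c}\leq\lambda(c+z)\leq\lambda(c)$ for $z\geq0$, and in particular
\begin{equation}\label{tail}
\Lambda_c(d)\geq\frac{d\min(d,c)}{4e^2c}.
\end{equation}
Since $\Lambda_c(D-1)\leq\eta_i\leq\Lambda_c(D)$, it follows that $D=O(\sqrt c\,(1+\eta_i))$. It also follows that $\rho_i$ and $f(c+D)-f(c)$ both lie between
$$
\sqrt{2\lambda(c)/\pi}\;e^{-D/c}(D-1)\qquad\mbox{and}\qquad\sqrt{2\lambda(c)/\pi}\;(D+1).
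$$
So they differ by at most $(2+D^2/c)/\sqrt c=O((1+\eta_i)^2/\sqrt c)$.

Outside a negligible event, $\eta_i\leq\log^2n$ and $|T_i-i|\leq\sqrt i\log^2n$ for all $i\leq k$. In that case,
$$
f(c_{i+1})=T_i+\tO\Bigl(\sum_{j\leq i}c_j^{-1/2}\Bigr)\qquad(1\leq i\leq\nu(k)).
$$
The trivial bound $c_j\geq j$ gives $f(c_{i+1})=i+\tO(\sqrt i)$. Since $f(x)\leq2\sqrt x$, we deduce that $\sqrt{c_{i+1}}\geq i/4$ once $i$ exceeds a fixed power of $\log n$. With this better bound, the error term above is $\tO(1)$. Each $\rho_i$ is also $\tO(1)$, and therefore
$$
T_{\nu(c)}=f(c)+\tO(1)\qquad(0\leq c\leq k).
$$
This gives the estimate for $\nu(c)$.

Let $J(x)=\max\{i:T_i\leq x\}$. Outside a negligible event, we have shown that $J(\mu-\Delta)\leq\nu(k)\leq J(\mu+\Delta)$ for a deterministic $\Delta=\tO(1)$. The difference of these bounds is stochastically at most $1+J(2\Delta)$, and always $\nu(k)\leq k$. So $\nu(k)-J(\mu)$ has $L^2$ norm $\tO(1)$. By renewal theory \cite[Section 2.5]{Gut}, $J(x)$ is asymptotically normal as $x\to\infty$, with mean $x+O(1)$ and variance $(1+o(1))\sigma^2x$. This proves the claims about $\nu(k)$.

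Finally, let $d=\lfloor n^{2/3}\rfloor$. Then $\PP_k(\alpha>d)=e^{-\Lambda_{k-d}(d)}$, which is negligible by (\ref{tail}). If $\alpha\alpha'\leq n^{4/3}$, the conditional mean of $2^{|C|}$ is $(q/(1-2u))^{\alpha\alpha'}=e^{O(n^{1/3})}$. By Markov's inequality, the event $|C|>\sqrt n$ is negligible. \qed

\begin{lemma}\label{clt}
The height $H_n$ is asymptotically normal, with mean $\mu_n+\tO(1)$ and variance $(1+o(1))\sigma^2\mu_n$.
\end{lemma}

\pf Let $X=\nu(k)+\nu'(k)$. At most one member of a chain contains $k+1$, so $X\leq h(S)\leq X+1$. By Lemma \ref{greedy}, the claims hold for $X$ under $\PP_k$. We transfer them to $\QQ$. Put $g=g_{n-2k}(M^*)$, and let $\varphi$ be a function bounded on $[0,n]$ by a power of $n$. By (\ref{marginal}), up to a negligible error,
\begin{equation}\label{transfer}
\EE_\QQ\varphi(X)=\sum_{k\ \mathrm{typical}}\QQ(\mbox{order }k)\,\EE_k\varphi(X)+\sum_{k\ \mathrm{typical}}w_k\Cov_k(\varphi(X),g).
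\end{equation}

Reveal the $2k$ entries of $e$ and $e'$ one at a time. The covariance is the sum of the expected products of the martingale differences of $\varphi(X)$ and $g$. Changing one entry changes $M^*$ by less than $k$. So by (\ref{lip}), each martingale difference of $g$ is bounded by $O(1/n)$. The $j$-th martingale difference of $\varphi(X)$ has $L^1$ norm at most $\EE_k|\varphi(X)-\varphi(X^{(j)})|$, where $X^{(j)}$ is obtained by resampling the $j$-th entry.

The pair $(X,X^{(j)})$ is exchangeable, and $|X-X^{(j)}|\leq1$. Fix a longest chain for $e$ and one for $e'$. Then $X^{(j)}<X$ is possible only for the $X$ entries that belong to these chains. Hence
$$
\sum_j\EE_k|\varphi(X)-\varphi(X^{(j)})|\leq2\,\EE_k\bigl(X\,|\varphi(X)-\varphi(X-1)|\bigr).
$$
By Lemma \ref{weights}, the last sum in (\ref{transfer}) is thus $O(n^{-1/2})\max_k\EE_k(X\,|\varphi(X)-\varphi(X-1)|)$. This is $O(1)$ for $\varphi(X)=X$, and $O(n^{1/4})$ for $\varphi(X)=(X-\mu_n)^2$. For $\varphi(X)=\exp(\mathrm i\theta(X-\mu_n)/\sqrt{\mu_n})$ with $\theta$ fixed, it is $O(n^{-1/4})$. These three cases give the mean, the variance and the limit law. \qed

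\noindent{\it Proof of Theorem \ref{limit}(1).} Only (\ref{llt}) remains. We show that $\PP(H_n=h)$ varies slowly with $h$. Inside $[k/4,k/2]$, choose as many disjoint blocks as possible, each made of three consecutive segments $U<V<W$ of $\lfloor\sqrt k\rfloor$ integers. Call a block {\em good} if
\begin{itemize}
\item some $j\in U$ has $e_j\in U$;
\item no $j\in V$ has $e_j\in U$, and the number $B$ of $j\in V$ with $e_j\in V$ is $0$ or $1$;
\item no $j\in W$ has $e_j\in U\cup V$, and some $j\in W$ has $e_j\in W$.
\end{itemize}
In this range, each possible value of $e_j$ has probability of exact order $1/k$. So a block is good with $B=0$, and good with $B=1$, each with probability bounded away from zero. Different blocks are independent.

Every interval $[e_j,j]$ contains a greedy point. Hence a good block has a greedy point in $U$. It then has exactly $B$ greedy points in $V$, and the next one is the least $j\in W$ with $e_j\in W$. So, as long as the block stays good, the entries indexed by $V$ affect neither $\max e$ nor the greedy points outside $V$. Note also that $h(S)$ is $\nu(k)$ plus the height of the members of $S$ lying to the right of $c_{\nu(k)}$.

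Let $\mathcal G$ be the $\sigma$-field generated by $e'$, $C$, the set of good blocks, and all $e_j$ with $j$ outside the middle segments of good blocks. Given $\mathcal G$, the height $h(S)$ is a constant plus the sum of the variables $B$ of the good blocks. These are independent Bernoulli variables whose parameters are bounded away from $0$ and $1$. Let $\mathcal E\in\mathcal G$ be the event that $|C|\leq\sqrt n$ and there are at least $\delta_0\sqrt n$ good blocks. For a small constant $\delta_0>0$, its complement is negligible. On $\mathcal E$, the conditional characteristic function of $h(S)$ has modulus at most $\exp(-\delta_1\sqrt n\,\theta^2)$ for $|\theta|\leq\pi$, with a constant $\delta_1>0$. So $\gamma(h)=\PP_k(h(S)=h\mid\mathcal G)$ satisfies
$$
\gamma(h)=O(n^{-1/4}),\qquad\gamma(h+1)-\gamma(h)=O(n^{-1/2}).
$$

Put $G=g_{n-|S|}(M(S))$. In a good block, the law of $(e_j)_{j\in V}$ given $B=1$ is obtained from its law given $B=0$ by changing one randomly chosen entry. By (\ref{lip}), on $\mathcal E$ the conditional mean of $G$ given $\mathcal G$ and all the $B$'s changes by $O(1/n)$ when one $B$ changes. There are $O(\sqrt n)$ blocks, so its variance given $\mathcal G$ is $O(n^{-3/2})$. By the Cauchy--Schwarz inequality, the covariance given $\mathcal G$ of $G$ and the indicator of $h(S)=h$ is $O(n^{-3/4}n^{-1/8})$. Now (\ref{density}) and Lemma \ref{weights} give
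$$
\PP(H_n=h)=\sum_{k\ \mathrm{typical}}w_k\,\EE_k\bigl(1_{\mathcal E}\,G\,\gamma(h)\bigr)+O(n^{-3/8}).
$$
Since $\sum_kw_k\EE_kG\leq1$, we conclude that
$$
\PP(H_n=h)-\PP(H_n=h')=O\bigl(|h-h'|\,n^{-1/2}+n^{-3/8}\bigr).
$$
Fix $\delta>0$, average over $h\leq h'<h+\delta n^{1/4}$, and apply Lemma \ref{clt}. This gives (\ref{llt}) with $O(\delta)+o(1)$ in place of $o(1)$, uniformly in $h$. As $\delta$ is arbitrary, (\ref{llt}) follows. \qed

\noindent{\it Proof of Theorem \ref{limit}(2).} Fix $0<x<y<1$ with $x,y\neq1/2$. Call a type $(i,j)$ {\em marked} if $i\leq x\mu_n$ and $j>y\mu_n$. Let $Z$ be the number of elements of $P_n$ of marked type. We will show that $Z/n$ tends in $L^2$ to
$$
\Theta=\frac6{\pi^2}\log\Bigl(\cos^2\frac{\pi x}2\Bigr)\log\Bigl(\sin^2\frac{\pi y}2\Bigr).
$$

Given a skeleton $S$, Lemma \ref{skeleton} assigns a type to each interval in its term of (\ref{expand}). Let $a$ be the number of marked members of $S$. Let $M_1$ be the number of marked positive intervals minus the number of marked negative ones. Writing $M=M(S)$ and $m=n-|S|$, we get
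$$
p_n\,\EE z^Z=\sum_Sz^a\,[t^m](1-zt)^{-M_1}(1-t)^{M_1-M}.
$$
Let $M\geq1$ and $\theta=M_1/M$. At $z=1$, the first two derivatives of the coefficient of $t^m$ are
$$
\omega_n(S)\,m\theta\qquad\mbox{and}\qquad\omega_n(S)\,m(m-1)\frac{M_1(M_1+1)}{M(M+1)}.
$$
This holds whatever the signs of $M_1$ and $M-M_1$. Hence, apart from the negligible contribution of order $0$,
\begin{equation}\label{second}
\EE(Z-\Theta n)^2=\EE_\QQ\Bigl((a+m\theta-\Theta n)^2+m\theta(1-\theta)\frac{M+m}{M+1}\Bigr).
\end{equation}
The integrand on the right is bounded by a power of $n$. So it suffices to show that it is $o(n^2)$ outside a $\PP_k$-negligible event. We may assume the estimates in Lemma \ref{greedy}.

For $1\leq c\leq j\leq k$, put $\xi_j(c)=1_{\{e_j\leq c\}}-\tau\min(e_j-1,c)$. Then $|\xi_j(c)|\leq1$ and
$$
\EE_k\xi_j(c)=\frac{(1-q^c)(1-\tau q/u)+\tau cq^j}{1-q^j}=c\lambda(j)+O(\tau).
$$
By Hoeffding's inequality and a union bound, outside a negligible event we have, for all $1\leq c\leq d\leq k$,
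\begin{align}
\sum_{d<j\leq k}\xi_j(c)&=-c\log2-c\log(1-q^d)+o(n),\label{sumone}\\
\sum_{j\leq k}\xi_j(j)&=\frac1\tau\int_0^{\log2}\frac{z\,dz}{e^z-1}+o(n)=\frac1\tau\Bigl(\frac{\pi^2}{12}-\frac{\log^22}2\Bigr)+o(n),\label{sumtwo}
\end{align}
and likewise for $e'$. From (\ref{sumtwo}) we get $2k+\tau M^*=\pi^2/(6\tau)+o(n)=n+o(n)$. So $\tau M=m+o(n)$, and $M$ has exact order $n^2$. Consequently $\theta=O(1)$ and $m\theta=\tau M_1+o(n)$, and the second term in (\ref{second}) is $O(n)$. It remains to prove that $a+\tau M_1=\Theta n+o(n)$.

By Lemma \ref{skeleton}, the rank of $[l,r]$ is a nondecreasing function of $l$, and its upper rank is a nondecreasing function of $r$. So the marked intervals are those with $l\leq c$ and $r>d$, for some $c$ and $d$. By (\ref{cut}) and Lemma \ref{greedy}, for $j\leq k$ both functions equal $f(j)+o(\sqrt n)$ at $j$ and $2\mu-f(j)+o(\sqrt n)$ at $\bar j$. There are three cases.

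(1) Let $y<1/2$. Then $c\leq d\leq k$, $q^c\to\cos^2(\pi x/2)$ and $q^d\to\cos^2(\pi y/2)$. The intervals ending at $j$, for $d<j\leq k$, contribute $\xi_j(c)$ to $a+\tau M_1$. The intervals containing $k+1$ contribute $\tau c(k+1)+o(n)=c\log2+o(n)$. By (\ref{sumone}), the total is $-c\log(1-q^d)+o(n)=\Theta n+o(n)$.

(2) Let $x<1/2<y$, and put $d'=2k+1-d$. Then $q^c\to\cos^2(\pi x/2)$ and $q^{d'}\to\sin^2(\pi y/2)$. All marked intervals contain $k+1$, so $a+\tau M_1=\tau cd'+o(n)=\Theta n+o(n)$.

(3) Let $x>1/2$. This is the mirror image of Case (1), with $e'$ in place of $e$ and $(1-y,1-x)$ in place of $(x,y)$. This substitution does not change $\Theta$.

Thus $Z/n\to\Theta$. Now $\Theta$ is the integral of the stated density over $(0,x]\times(y,1)$. By inclusion-exclusion, the proportion of elements with $(i/\mu_n,j/\mu_n)$ in a rectangle has the stated limit, for every rectangle inside the open triangle with no side at $1/2$. Direct integration shows that the density gives mass $\frac6{\pi^2}\mathrm{Li}_2(\cos^2\frac{\pi x}2)$ to the points whose first coordinate exceeds $x$. In particular its total mass is $1$. So finitely many disjoint rectangles of this kind carry all but an arbitrarily small part of the mass, and weak convergence in probability follows. Since $H_n/\mu_n\to1$ in probability, we may replace $\mu_n$ by $H_n$. \qed

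\end{document}
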